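\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title[Hardy inequalities and nonelliptic operators]{Hardy inequalities for vector fields and nonelliptic linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For \(2\le n\le 4\), we determine all the homogeneous differential operators \(A(D)\) of order \(k\) on \(\R^n\), elliptic or not, that satisfy the Hardy inequality
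\[
 \int_{\R^n}\frac{\abs{D^{k-1}u(x)}}{\abs{x}}\dif x\le C\int_{\R^n}\abs{A(D)u}.
\]
The criterion is algebraic and bears on normal operators attached to the subspaces of \(\R^n\). In every dimension it is necessary, and it is sufficient under a hypothesis weaker than ellipticity. We also prove that the inequality confines the characteristic set to finitely many subspaces of codimension two. It follows that the criterion is not sufficient in general when \(n\ge5\).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let \(n\ge2\) and \(k\ge1\), let \(V\) and \(E\) be finite dimensional Euclidean spaces, and let \(A(D)=\sum_{\abs{\alpha}=k}A_\alpha\partial^\alpha\), with \(A_\alpha\in\Lin(V;E)\). We want to decide from the symbol \(A(\xi)=\sum_{\abs\alpha=k}\xi^\alpha A_\alpha\) whether there is a constant \(C\) for which the \emph{Hardy inequality}
\begin{equation}\label{eqHardy}
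 \int_{\R^n}\frac{\abs{D^{k-1}u(x)}}{\abs{x}}\dif x\le C\int_{\R^n}\abs{A(D)u},
 \qquad u\in C^\infty_c(\R^n;V),
\end{equation}
holds. By D.\thinspace Ornstein's non-inequality \cite{Ornstein}, the right-hand side does not control \(\norm{D^ku}_{L^1}\) in general, so \eqref{eqHardy} does not reduce to the classical Hardy inequality.

The \emph{characteristic set} of \(A(D)\) is
\[
 \Sigma=\bigl\{\xi\in\R^n\setminus\{0\}:\ker A(\xi)\ne\{0\}\bigr\}.
\]
The operator is \emph{elliptic} when \(\Sigma=\emptyset\), and \emph{canceling} \cite{VS} when \(\bigcap_{\xi\ne0}A(\xi)[V]=\{0\}\). After the work of V.\thinspace Maz'ya \cite{Mazya} (see also \cite{BM}), the elliptic case was settled by P.\thinspace Bousquet and J.\thinspace Van Schaftingen.

\begin{theorem}[Bousquet and Van Schaftingen \cite{BVS}]\label{thmBVS}
An elliptic operator \(A(D)\) satisfies \eqref{eqHardy} if and only if it is canceling.
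\end{theorem}

This theorem has since been extended to fractional derivatives \cite{HP}, to other weights and measures \cite{DP,GRVS,Zhang} and to stratified groups \cite{VSY}. D.\thinspace Stolyarov has strengthened it to an embedding in a Lorentz space \cite{Stolyarov} and has developed an anisotropic theory \cite{StolyarovAniso}. B.\thinspace Rai\c{t}\u{a} has treated operators of constant rank, for which \(u\) is estimated modulo the kernel of the operator \cite{Raita}.

These results do not tell which \emph{nonelliptic} operators satisfy \eqref{eqHardy}. Such operators exist, the simplest being \((\partial_1,\partial_2)\) on \(\R^3\). Bousquet and Van Schaftingen showed that \(\Sigma\cup\{0\}\) cannot contain a hyperplane, which settles the case \(n=2\). They also treated some direct sums of first order operators, and they left the general characterization open \cite[\S1 and propositions 4.2, 5.1 and 5.3]{BVS}. To our knowledge it has remained open in every dimension \(n\ge3\). We solve it for \(n=3\) and \(n=4\).

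Let \(\cH_j\) be the space of homogeneous polynomials of degree \(j\) from \(\R^n\) to \(V\). We identify \(p\in\cH_j\) with the tensor \(D^jp\). For \(\omega,\xi\in\R^n\) and \(v\in V\) we write
\[
 p_{\omega,v}(x)=\frac{(\omega\cdot x)^{k-1}}{(k-1)!}\,v,
 \qquad
 A'(\omega;\xi)=\frac{\mathrm d}{\mathrm dt}A(\omega+t\xi)\Big|_{t=0},
\]
so that \(A(D)[(\xi\cdot x)p_{\omega,v}]=A'(\omega;\xi)v\).

\begin{definition}\label{defNormal}
Let \(\Pi\ne\{0\}\) be a linear subspace of \(\R^n\). Let \(E_\Pi\) be the span of \(\bigcup_{\xi\in\Pi}A(\xi)[V]\), and let \(V_\Pi\subseteq\cH_{k-1}\) be the span of the \(p_{\omega,v}\) such that
\begin{equation}\label{eqGenerator}
 \omega\in\Pi\setminus\{0\},\qquad A(\omega)v=0,\qquad
 A'(\omega;\xi)v\in A(\omega)[V]\ \text{ for every }\xi\in\Pi.
\end{equation}
If \(\Pi\ne\R^n\), the \emph{normal operator} \(A_\Pi(D)\) is the first order operator on \(\Pi^\perp\) from \(V_\Pi\) to \(E/E_\Pi\) with symbol
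\[
 A_\Pi(\xi)p=A(D)[(\xi\cdot x)p]+E_\Pi.
\]
We also set \(V_{\{0\}}=V\), \(E_{\{0\}}=\{0\}\) and \(A_{\{0\}}(D)=A(D)\).
\end{definition}

Since powers of linear forms span the homogeneous polynomials, \(E_\Pi\) is the image under \(A(D)\) of those elements of \(\cH_k\) that are invariant under translations by \(\Pi^\perp\). Thus \(A_\Pi(\xi)\) is defined for every \(\xi\in\R^n\) and depends only on \(\xi\) modulo \(\Pi\). For a line \(\Pi=\R\omega\), it is the map from \(\ker A(\omega)\) to \(E/A(\omega)[V]\) induced by \(A'(\omega;\xi)\), a first order localization in the spirit of \cite{ABG}. When \(V_\Pi=\{0\}\), the operator \(A_\Pi(D)\) is trivially elliptic and canceling.

\begin{theorem}\label{thmMain}
Let \(n\in\{2,3,4\}\) and let \(A(D)\) be any homogeneous linear differential operator of order \(k\) on \(\R^n\) from \(V\) to \(E\). The estimate \eqref{eqHardy} holds if and only if \(A_\Pi(D)\) is canceling whenever \(\dim\Pi\le n-2\) and elliptic whenever \(\dim\Pi=n-2\).
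\end{theorem}

For example, if \(P_1\) and \(P_2\) are linearly independent real forms of degree \(k\) on \(\R^3\), then \((P_1(D),P_2(D))\) satisfies \eqref{eqHardy} exactly when the projective curves \(P_1=0\) and \(P_2=0\) meet transversally at all their common real points. Another consequence of our results is that the inequality
\begin{equation}\label{eqExample}
 \int_{\R^n}\frac{\abs{D^2u(x)}}{\abs x}\dif x\le C\int_{\R^n}\abs{\partial_1\Delta u}+\abs{\partial_2\Delta u}
\end{equation}
is true for \(n=3\) and false for \(n\ge4\).

The sufficiency in theorem~\ref{thmMain} comes from an extension of theorem~\ref{thmBVS} which is valid in every dimension.

\begin{theorem}\label{thmPlanes}
Let \(n\ge3\) and assume that \(A_\Pi(D)\) is elliptic whenever \(\dim\Pi=2\). The estimate \eqref{eqHardy} holds if and only if \(A_\Pi(D)\) is canceling whenever \(\dim\Pi\le2\).
\end{theorem}

The proof of theorem~\ref{thmBVS} uses a Green function that is smooth away from the origin, and no such function is available here. We construct instead a parametrix whose kernel is a sum of integrable functions on finitely many subspaces. A compactness argument on a well chosen subspace then reduces \eqref{eqHardy} to a Liouville property of a normal operator.

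Our necessary conditions require no hypothesis on the operator or on the dimension.

\begin{theorem}\label{thmNecessary}
If \(A(D)\) satisfies \eqref{eqHardy} on \(\R^n\), then
\begin{enumerate}[(i)]
\item\label{itHardy} every normal operator \(A_\Pi(D)\) satisfies the Hardy inequality on \(\Pi^\perp\), with the same constant,
\item\label{itFlat} \(\Sigma\) is contained in a finite union of subspaces of dimension \(n-2\),
\item\label{itCancel} every \(A_\Pi(D)\) is canceling, and it is elliptic if \(\dim\Pi=n-2\).
\end{enumerate}
\end{theorem}

Assertion \eqref{itHardy} is a phenomenon of Ornstein type, which we derive from the convexity theorem of B.\thinspace Kirchheim and J.\thinspace Kristensen \cite{KK}. Assertion \eqref{itFlat} strengthens the hyperplane condition of \cite{BVS}. It comes from superposing plane waves with random phases along Besicovitch sets, an idea that goes back to C.\thinspace Fefferman \cite{Fefferman}. It implies that the range of dimensions in theorem~\ref{thmMain} is optimal.

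\begin{theorem}\label{thmCounter}
For every \(n\ge5\) there is a canceling first order operator on \(\R^n\) for which \eqref{eqHardy} fails, although all its normal operators with \(\Pi\ne\{0\}\) satisfy the Hardy inequality. In particular, it fulfills the algebraic conditions of theorem~\ref{thmMain}.
\end{theorem}

We do not obtain a characterization of all operators when \(n\ge5\). Theorem~\ref{thmBVS} is also proved in \cite{BVS} with \(\abs{D^{k-\ell}u}/\abs x^\ell\) on the left-hand side, for \(1\le\ell\le\min(k,n-1)\). Our sufficient conditions give these estimates too, by the classical inequality \((n-\ell)\int\abs f/\abs x^\ell\le\int\abs{Df}/\abs x^{\ell-1}\). We claim their necessity only for \(\ell=1\).

\section{Proof of the Hardy inequality}

We use two facts of real algebraic geometry \cite[proposition 2.9.10 and corollary 2.6.7]{BCR}. First, a semialgebraic set is a finite union of analytic submanifolds, each analytically diffeomorphic to some \(\R^m\). Second, if the zeros of a polynomial \(q\) on the unit sphere lie in a closed semialgebraic set \(Z\), then \(\abs q\ge c\dist(\cdot,Z)^N\) on the sphere for some \(c,N>0\) (the \L ojasiewicz inequality).

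Lines and planes are linear subspaces of dimension one and two. The Fourier transform is \(\widehat u(\xi)=\int u(x)e^{-i\xi\cdot x}\dif x\).

\subsection{Algebraic reductions}

We first reduce the order to one.

\begin{lemma}\label{lemOrder}
Let \(n\ge3\). There is a first order operator \(\tilde A(D)\) on \(\R^n\), acting on \(\cH_{k-1}\)-valued maps, such that
\[
 \abs{\tilde A(D)D^{k-1}u}\le C\abs{A(D)u}
\]
and such that \(\tilde A_\Pi(D)\) is canceling, respectively elliptic, whenever \(A_\Pi(D)\) is.
\end{lemma}

\begin{proof}
Let \(\tilde E\) be the space of one-forms with coefficients in \(\cH_{k-1}\), modulo the forms \(dq\) with \(q\in\cH_k\) and \(A(D)q=0\). Viewing \(\xi\) as a constant one-form, let \(\tilde A(\xi)p\) be the class of \(p\,\xi\). Then \(\tilde A(D)D^{k-1}u(x)\) is the class of \(dq\) with \(q=D^ku(x)\), which gives the pointwise bound.

If \(p\,\xi=dq\) and \(\xi\ne0\), then \(q=(\xi\cdot x)^kv/k!\) and \(p=p_{\xi,v}\) for some \(v\in V\). Hence \(\ker\tilde A(\xi)=\{p_{\xi,v}:A(\xi)v=0\}\).

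Let \(p_i\in\cH_{k-1}\) be invariant under \(\Pi^\perp\), let \(\xi_i\in\R^n\), and set \(r=\sum_i(\xi_i\cdot x)p_i\). Then
\[
 \sum_i\tilde A(\xi_i)p_i\in\tilde E_\Pi\quad\Longleftrightarrow\quad A(D)r\in E_\Pi.
\]
Indeed, both sides say that \(r-q\) is invariant under \(\Pi^\perp\) for some \(q\in\cH_k\) with \(A(D)q=0\). Applied to the lines \(\R\omega\), this equivalence shows that both operators have the same spaces \(V_\Pi\) for \(\Pi\ne\{0\}\). Applied to \(\Pi\), it shows that \(\tilde A_\Pi\) and \(A_\Pi\) differ by an isomorphism between the spans of their ranges.

Finally, assume that \(A(D)\) is canceling and that the class of the form \(T\) belongs to the range of \(\tilde A(\xi)\) for every \(\xi\ne0\). Thus \(T=p_\xi\,\xi+dq_\xi\) with \(A(D)q_\xi=0\), and so \(\xi\wedge dT=0\) for every \(\xi\). As \(n\ge3\), we get \(dT=0\), that is, \(T=dq\) with \(q\in\cH_k\). Since \(d(q-q_\xi)=p_\xi\,\xi\), we have \(A(D)q\in A(\xi)[V]\) for every \(\xi\ne0\). Hence \(A(D)q=0\) and the class of \(T\) vanishes.
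\end{proof}

From now until the end of the proof of proposition~\ref{propSufficient}, we take \(k=1\). Then \(V_\Pi\subseteq V\), \(A'(\omega;\xi)=A(\xi)\) and \(A_\Pi(\xi)v=A(\xi)v+E_\Pi\).

\begin{definition}
Let \(\cP\) be a finite family of subspaces which contains \(\{0\}\) and \(\R^n\) and is stable under intersection. Write \(\Pi\vee\xi\) for the smallest member of \(\cP\) containing \(\Pi\) and \(\xi\). The operator \(A(D)\) is \emph{stratified} by \(\cP\) if, for \(\Pi\in\cP\) and \(\xi\notin\Pi\), the rank of \(A_\Pi(\xi)\) depends only on \(\Pi\) and \(\Pi\vee\xi\), and
\[
 \ker A_\Pi(\xi)\subseteq V_{\Pi\vee\xi}.
\]
\end{definition}

The spaces \(V_\Pi\) and \(E_\Pi\) depend only on the restriction of the symbol to \(\Pi\). Therefore the restriction of a stratified symbol to \(\Pi\in\cP\) is stratified by the members of \(\cP\) contained in \(\Pi\).

\begin{lemma}\label{lemStratified}
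If \(n\ge3\) and \(A_\Pi(D)\) is elliptic for every plane \(\Pi\), then \(A(D)\) is stratified and \(V_{\R^n}=\{0\}\).
\end{lemma}

\begin{proof}
If \((\omega,v)\) satisfies \eqref{eqGenerator} for \(\R^n\) and \(\Pi\) is a plane through \(\omega\), then \(v\in V_\Pi\) and \(A_\Pi(\xi)v=0\) for all \(\xi\). Thus \(V_{\R^n}=\{0\}\).

Call a plane \(\Pi\) exceptional if \(V_\Pi\ne\{0\}\). This means that it has a basis \(\omega,\xi\) such that
\[
 A(\omega)v=0,\qquad A(\xi)v=A(\omega)w
\]
for some \(v\ne0\) and some \(w\). The quadruples \((\omega,\xi,v,w)\) form a semialgebraic set. Along a smooth curve in this set we have \(A(\dot\omega)v=-A(\omega)\dot v\in E_\Pi\), so \(\dot\omega\in\Pi\) by the ellipticity of \(A_\Pi(D)\). Next,
\[
 A(\dot\xi)v=-A(\xi)\dot v+A(\dot\omega)w+A(\omega)\dot w\in E_\Pi,
\]
so \(\dot\xi\in\Pi\). The plane is thus constant along the curve, and there are only finitely many exceptional planes.

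Consider now the pairs \((\omega,v)\) of nonzero vectors with \(A(\omega)v=0\) and \(\omega\) outside the exceptional planes. Along a smooth curve of such pairs, \(A(\dot\omega)v\in A(\omega)[V]\). Hence \(\dot\omega\in\R\omega\), since otherwise \(\omega\) and \(\dot\omega\) would span an exceptional plane. So \(\Sigma\) has only finitely many lines outside the exceptional planes.

Let \(\cP\) consist of \(\{0\}\), \(\R^n\), the exceptional planes, the lines just found, the lines where two exceptional planes meet, and the finitely many lines of each exceptional plane on which the rank of \(A\) is smaller than its maximum on that plane. We check the definition for \(\Pi\in\cP\) and \(\xi\notin\Pi\).

If \(\Pi\) is a plane, then \(A_\Pi(\xi)\) is injective. If \(\Pi\) is a line, then \(\ker A_\Pi(\xi)\) depends only on the plane \(\Pi+\R\xi\) and is contained in \(V_{\Pi+\R\xi}\); in particular it is trivial when \(\Pi\vee\xi=\R^n\). If \(\Pi=\{0\}\), the rank condition holds by construction, and the inclusion is clear unless \(\Pi\vee\xi\) is a plane. In that case the rank is constant near \(\xi\) in this plane, so each \(v\in\ker A(\xi)\) extends there to a smooth section of \(\ker A\). Differentiating this section gives \eqref{eqGenerator}.
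\end{proof}

The next lemma shows that the cancellation can be tested on generic frequencies.

\begin{lemma}\label{lemGeneric}
Assume that \(A(D)\) is stratified by \(\cP\), that \(V_{\R^n}=\{0\}\) and that \(A_\Pi(D)\) is canceling for every \(\Pi\in\cP\setminus\{\R^n\}\). Let \(\Omega\) be the complement of the union of these subspaces. Then, for each of them, \(A_\Pi(\eta)\) is injective for \(\eta\in\Omega\) and
\[
 \bigcap_{\eta\in\Omega}A_\Pi(\eta)[V_\Pi]=\{0\}.
\]
\end{lemma}

\begin{proof}
The injectivity follows from \(\Pi\vee\eta=\R^n\). For the second assertion we use descending induction on \(\dim\Pi\). Let \(e\) belong to the intersection. It suffices to prove that \(e\in A_\Pi(\omega)[V_\Pi]\) for every \(\omega\notin\Pi\). Set \(\Gamma=\Pi\vee\omega\). If \(\Gamma=\R^n\), then \(A_\Pi(\omega)\) is injective and we conclude by continuity.

Otherwise, let \(\eta\in\Omega\). For small \(t\ne0\) we have \(\omega+t\eta\in\Omega\), and the solution of \(A_\Pi(\omega+t\eta)w(t)=e\) is rational in \(t\). Write \(w(t)=\sum_{j\ge-m}t^jw_j\) with \(m\ge1\). Comparing coefficients, we find \(w_{-m}\in\ker A_\Pi(\omega)\subseteq V_\Gamma\). Moreover, \(A_\Gamma(\eta)w_{-m}\) vanishes if \(m\ge2\), and equals the image \(\bar e\) of \(e\) in \(E/E_\Gamma\) if \(m=1\).

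Since \(A_\Gamma(\eta)\) is injective, we can take \(m=1\). As \(\eta\in\Omega\) is arbitrary, the induction hypothesis gives \(\bar e=0\). Hence \(w_{-1}=0\) and \(e=A_\Pi(\omega)w_0\).
\end{proof}

\subsection{A representation formula}

Fix \(\theta\in C^\infty_c((-2,2))\) with \(\theta=1\) on \([-1,1]\), and set
\[
 \theta_{\Pi,r}(\xi)=\theta\bigl(\dist(\xi,\Pi)/r\bigr).
\]
For a symbol \(m\), let \(\norm m\) be the total variation of the measure whose Fourier transform is \(m\). This norm is submultiplicative, and \(\norm{\theta_{\Pi,r}}\) does not depend on \(r\).

\begin{lemma}\label{lemParametrix}
Let \(A(D)\) be stratified by \(\cP\) on \(\R^n\), \(n\ge1\), and let \(P\in\Lin(V;V)\) vanish on \(V_{\R^n}\). There are matrix-valued functions \(\kappa_\Pi,\rho_\Pi\in L^1(\Pi^\perp)\) such that for every \(u\in C^\infty_c(\R^n;V)\),
\[
 Pu=\sum_{\Pi\in\cP\setminus\{\R^n\}}\bigl(\kappa_\Pi*A(D)u+\rho_\Pi*u\bigr),
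\]
each convolution being taken in the variables of \(\Pi^\perp\).
\end{lemma}

\begin{proof}
Let \(\lambda\) range over \(1,2,4,\dotsc\). Set \(\Delta_{\Pi,1}=\theta_{\Pi,1}\), and \(\Delta_{\Pi,\lambda}=\theta_{\Pi,\lambda}-\theta_{\Pi,\lambda/2}\) for \(\lambda\ge2\). We say that \(m\) has \(\Pi\)-order \(a\) if it is invariant under translations by \(\Pi\) and \(\norm{\Delta_{\Pi,\lambda}m}\le C\lambda^a\). A symbol of negative \(\Pi\)-order is the Fourier transform of a function in \(L^1(\Pi^\perp)\).

We prove the following statement by descending induction on \(d\).

\emph{For every \(\tau>0\) there are symbols \(K_\Pi\) and \(R_\Pi\) of negative \(\Pi\)-order, for \(\Pi\in\cP\) with \(\dim\Pi\ge d\), such that \(K_{\R^n}=R_{\R^n}=0\), \(K_\Pi(\xi)\) vanishes on \(E_\Pi\), and
\[
 T_\Pi=P-\sum_{\Gamma\in\cP,\ \Gamma\supseteq\Pi}(K_\Gamma A+R_\Gamma)
\]
has \(\Pi\)-order \(\tau\) and vanishes on \(V_\Pi\).}

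The case \(d=n\) is the assumption on \(P\). The case \(d=0\) gives \(T_{\{0\}}=0\), which is the lemma with \(\widehat\kappa_\Pi=-iK_\Pi\) and \(\widehat\rho_\Pi=R_\Pi\).

For the induction step, let \(0=\varepsilon_d<\varepsilon_{d+1}<\dots<\varepsilon_n<1\) and \(\tau'\in(0,\tau]\) be parameters to be chosen. Take the symbols given by the statement for \(d+1\) and \(\tau'\), and fix \(\Pi\in\cP\) with \(\dim\Pi=d\). The symbols that we construct are invariant under \(\Pi\), so we take \(\xi\in\Pi^\perp\).

\emph{A partition of unity.} List the members of \(\cP\) that strictly contain \(\Pi\) as \(\Pi_1,\dots,\Pi_m=\R^n\), with nondecreasing dimensions \(d_i\). Set
\[
 \vartheta_{i,\lambda}=\theta_{\Pi_i,\lambda^{1-\varepsilon_{d_i}}},\qquad
 \chi_{i,\lambda}=\Delta_{\Pi,\lambda}\,\vartheta_{i,\lambda}\prod_{j<i}(1-\vartheta_{j,\lambda}).
\]
Then \(\norm{\chi_{i,\lambda}}\le C\) and, since \(\vartheta_{m,\lambda}=1\), \(\sum_i\chi_{i,\lambda}=\Delta_{\Pi,\lambda}\). If \(\lambda\) exceeds a large dyadic number \(\lambda_0\), then on the support of \(\chi_{i,\lambda}\)
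\begin{equation}\label{eqSupport}
 \dist(\xi,\Pi_i)\le2\lambda^{1-\varepsilon_{d_i}},\qquad
 \dist(\xi,\Gamma)\ge c\lambda^{1-\varepsilon_{d_i-1}}
\end{equation}
for every \(\Gamma\in\cP\) that contains \(\Pi\) but not \(\Pi_i\). For \(\Gamma\subsetneq\Pi_i\) this holds by construction. The general case follows from
\(\dist(\xi,\Gamma\cap\Pi_i)\le C\dist(\xi,\Gamma)+C\dist(\xi,\Pi_i)\).
In particular, there is \(a>0\) such that
\begin{equation}\label{eqOthers}
 \norm{\chi_{i,\lambda}K_{\Pi_j}}+\norm{\chi_{i,\lambda}R_{\Pi_j}}\le C\lambda^{-a}
 \qquad\text{if }\Pi_j\not\supseteq\Pi_i.
\end{equation}

\emph{Inverting the symbol on a stratum.} Let \(\xi_i\) be the orthogonal projection of \(\xi\) on \(\Pi_i\). Let \(M_i(\xi)\) be the Moore--Penrose inverse \(A_\Pi(\xi_i)^\dagger\), viewed as a map from \(E\) to \(V_\Pi\) that vanishes on \(E_\Pi\). If \(\lambda_0\) is large, the second bound in \eqref{eqSupport} also holds for \(\xi_i\), with a smaller \(c\), and so \(\Pi\vee\xi_i=\Pi_i\). For \(v\in V_\Pi\) we have therefore, on the support of \(\chi_{i,\lambda}\),
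\begin{equation}\label{eqKernel}
 v-M_i(\xi)A(\xi_i)v\in\ker A_\Pi(\xi_i)\subseteq V_{\Pi_i}.
\end{equation}
We claim that
\begin{equation}\label{eqM}
 \norm{\chi_{i,\lambda}M_i}\le C\lambda^{-1+N\varepsilon_{d_i-1}},
\end{equation}
where \(N\) depends only on \(A\) and \(\cP\).

Let \(Z_i\) be the union of the \(\Gamma\in\cP\) with \(\Pi\subseteq\Gamma\subsetneq\Pi_i\). For \(\zeta\in(\Pi_i\cap\Pi^\perp)\setminus Z_i\), the rank \(r\) of \(A_\Pi(\zeta)\) is constant. On this set \(A_\Pi(\zeta)^\dagger\) is a homogeneous rational function of degree \(-1\), whose denominator is the sum of the squares of the minors of order \(r\) \cite{Decell}. Multiply it by
\[
 \theta_{\Pi,2\lambda}(\zeta)\prod_{\Pi\subseteq\Gamma\subsetneq\Pi_i}\bigl(1-\theta_{\Gamma,s/2}(\zeta)\bigr),
 \qquad s=c\lambda^{1-\varepsilon_{d_i-1}}.
\]
The product \(g\) is supported in a ball of radius \(4\lambda\), and \(g(\xi_i)=M_i(\xi)\) on the support of \(\chi_{i,\lambda}\). The \L ojasiewicz inequality gives \(\lambda^j\abs{D^jg}\le C\lambda^{-1+N\varepsilon_{d_i-1}}\) for \(j\le n+1\). Since \(\norm g\le C\sum_{j\le n+1}\lambda^j\sup\abs{D^jg}\), this proves \eqref{eqM}.

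\emph{The new symbols.} Let \(S=P-\sum_j(K_{\Pi_j}A+R_{\Pi_j})\) and define
\begin{align*}
 K_\Pi&=\sum_{\lambda>\lambda_0}\sum_i\chi_{i,\lambda}\Bigl(T_{\Pi_i}M_i-\sum_{j:\,\Pi_j\not\supseteq\Pi_i}K_{\Pi_j}\Bigr),\\
 R_\Pi&=\theta_{\Pi,\lambda_0}S+\sum_{\lambda>\lambda_0}\sum_i\chi_{i,\lambda}\Bigl(T_{\Pi_i}M_iA(\xi_i-\xi)-\sum_{j:\,\Pi_j\not\supseteq\Pi_i}R_{\Pi_j}\Bigr).
\end{align*}
Then \(K_\Pi\) vanishes on \(E_\Pi\). For every \(i\) we have \(S=T_{\Pi_i}-\sum_{j:\,\Pi_j\not\supseteq\Pi_i}(K_{\Pi_j}A+R_{\Pi_j})\), and hence
\[
 T_\Pi=S-K_\Pi A-R_\Pi=\sum_{\lambda>\lambda_0}\sum_i\chi_{i,\lambda}T_{\Pi_i}\bigl(\id-M_iA(\xi_i)\bigr).
\]
This vanishes on \(V_\Pi\) by \eqref{eqKernel}.

It remains to check the orders. We have \(\norm{\theta_{\Pi,\lambda_0}S}<\infty\) and \(\norm{\theta_{\Pi_i,2\lambda}T_{\Pi_i}}\le C\lambda^{\tau'}\). With \(b_i=\tau'+N\varepsilon_{d_i-1}\), the bounds \eqref{eqSupport} and \eqref{eqM} give
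\begin{gather*}
 \norm{\chi_{i,\lambda}T_{\Pi_i}M_i}\le C\lambda^{b_i-1},\qquad
 \norm{\chi_{i,\lambda}T_{\Pi_i}M_iA(\xi_i)}\le C\lambda^{b_i},\\
 \norm{\chi_{i,\lambda}T_{\Pi_i}M_iA(\xi_i-\xi)}\le C\lambda^{b_i-\varepsilon_{d_i}}.
\end{gather*}
Choose \(\varepsilon_j=(N+2)^{j-d-1}\varepsilon\) for \(j>d\) and \(\tau'=\varepsilon/2\), with \(\varepsilon>0\) so small that \(\varepsilon_n<\min(\tau,1)\). Then \(b_i<\varepsilon_{d_i}<\min(\tau,1)\). Together with \eqref{eqOthers}, this shows that \(K_\Pi\) and \(R_\Pi\) have negative \(\Pi\)-order and that \(T_\Pi\) has \(\Pi\)-order \(\tau\).
\end{proof}

\subsection{The estimate}

The following proposition is more general than what theorem~\ref{thmPlanes} requires.

\begin{proposition}\label{propSufficient}
Let \(A(D)\) be a first order operator on \(\R^n\), \(n\ge2\), stratified by \(\cP\). If \(V_{\R^n}=\{0\}\) and \(A_\Pi(D)\) is canceling for every \(\Pi\in\cP\setminus\{\R^n\}\), then \eqref{eqHardy} holds.
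\end{proposition}

\begin{proof}
Suppose that there are \(u_j\in C^\infty_c(\R^n;V)\) with \(\int\abs{u_j}/\abs x>j\int\abs{A(D)u_j}\).

\emph{Step 1: choice of a scale.} Let \(\sigma(x)=\min(\abs x^{1/2},\abs x^{-1/2})\). Since \(\int_0^\infty\sigma(x/r)\dif r/r=4\),
\[
 \int_0^\infty\!\!\int_{\R^n}\sigma\Bigl(\frac xr\Bigr)\Bigl(\frac{\abs{u_j}}{\abs x}+j\abs{A(D)u_j}\Bigr)\dif x\frac{\dif r}r
 <8\int_0^\infty\!\!\int_{r\le\abs x\le3r}\frac{\abs{u_j}}{\abs x}\dif x\frac{\dif r}r.
\]
The inner integrals satisfy the same strict inequality for some \(r\). After a dilation and a normalization, we may thus assume that
\begin{equation}\label{eqNormalized}
 \int_{1\le\abs x\le3}\frac{\abs{u_j}}{\abs x}=1,\qquad
 \int_{\R^n}\sigma\frac{\abs{u_j}}{\abs x}\le8,\qquad
 \int_{\R^n}\sigma\abs{A(D)u_j}\le\frac8j.
\end{equation}
In particular,
\begin{equation}\label{eqGrowth}
 \int_{B_r}\abs{u_j}\le8\max(r^{1/2},r^{3/2}).
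\end{equation}

\emph{Step 2: choice of a subspace.} For \(z\in\Pi\), set \(I_\Pi g(z)=\int_{\Pi^\perp}g(y+z)\dif y\). Say that \(\Pi\) is negligible if \(I_\Pi(\zeta u_j)\to0\) in \(L^1(\Pi)\) for every \(\zeta\in C^\infty_c(\R^n)\). By \eqref{eqNormalized}, \(\R^n\) is not negligible. Let \(\Pi\) be minimal among the members of \(\cP\) that are not negligible, and let \(P\) be the orthogonal projection of \(V\) on \(V_\Pi^\perp\). We claim that
\begin{equation}\label{eqPolarization}
 I_\Pi(\zeta Pu_j)\to0\ \text{ in }L^1(\Pi)\qquad\text{for every }\zeta\in C^\infty_c(\R^n).
\end{equation}
This is trivial if \(\Pi=\{0\}\), since then \(P=0\).

Let \(\Gamma\in\cP\) with \(\Gamma\subsetneq\Pi\), and let \(x'\) denote the projection of \(x\) on \(\Pi\cap\Gamma^\perp\). For \(\phi\in C^\infty_c(\Pi\cap\Gamma^\perp)\), \(z\in\Gamma\) and \(t\in\Pi\cap\Gamma^\perp\), we have
\[
 \bigl(\phi*I_\Pi(\zeta u_j)\bigr)(z+t)=I_\Gamma\bigl(\phi(t-x')\zeta u_j\bigr)(z).
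\]
Since \(\Gamma\) is negligible, dominated convergence in \(t\) gives \(\phi*I_\Pi(\zeta u_j)\to0\) in \(L^1(\Pi)\). By density, this holds for every \(\phi\in L^1(\Pi\cap\Gamma^\perp)\).

Now apply lemma~\ref{lemParametrix} to the restricted operator \(A|_\Pi(D)\) on \(\Pi\) and to \(g_j=I_\Pi(\zeta u_j)\). We have
\[
 A|_\Pi(D)g_j=I_\Pi\bigl(\zeta A(D)u_j\bigr)+I_\Pi\bigl(A(\nabla\zeta)u_j\bigr).
\]
If \(\zeta\) vanishes near the origin, the first term tends to \(0\) in \(L^1\) by \eqref{eqNormalized}. The convolutions of the second term and of \(g_j\) tend to \(0\) by the previous paragraph. This proves \eqref{eqPolarization} for such \(\zeta\), and \eqref{eqGrowth} extends it to every \(\zeta\). Since \(V_{\R^n}=\{0\}\), it follows that \(\Pi\ne\R^n\).

\emph{Step 3: a limit on \(\Pi^\perp\).} Write \(x=y+z\in\Pi^\perp\oplus\Pi\). By the density of tensor products, there are test functions \(\alpha(y)\) and \(\beta(z)\) such that \(I_\Pi(\alpha\beta u_j)\not\to0\) in \(L^1(\Pi)\). Hence there are measurable \(s_j:\Pi\to[-1,1]\) such that the functions
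\[
 w_j(y)=\int_\Pi u_j(y+z)\beta(z)s_j(z)\dif z
\]
satisfy \(\int\alpha w_j\not\to0\). By \eqref{eqGrowth}, a subsequence converges weakly to a measure \(w\ne0\) on \(\Pi^\perp\) with
\begin{equation}\label{eqGrowthw}
 \abs w(B_r)\le Cr^{3/2}\qquad\text{for }r\ge1.
\end{equation}
By \eqref{eqPolarization}, \(w\) takes its values in \(V_\Pi\).

Modulo \(E_\Pi\), the operator \(A(D)\) contains no derivative along \(\Pi\), so that
\[
 A(D_y)w_j(y)\equiv\int_\Pi A(D)u_j(y+z)\beta(z)s_j(z)\dif z\pmod{E_\Pi}.
\]
If \(\varphi\in C^\infty_c(\Pi^\perp)\) and \(\varphi(0)=0\), then \(\abs{\varphi(y)\beta(z)}\le C\sigma(y+z)\), and \eqref{eqNormalized} gives \(\langle A_\Pi(D)w,\varphi\rangle=0\). Therefore \(A_\Pi(D)w=e\,\delta_0\) for some \(e\in E/E_\Pi\).

\emph{Step 4: the limit vanishes.} The measure \(w\) is tempered and \(iA_\Pi(\xi)\widehat w=e\). Thus \(e\in A_\Pi(\xi)[V_\Pi]\) on the open set where \(A_\Pi(\xi)\) is injective. By lemma~\ref{lemGeneric}, \(e=0\), and so \(\widehat w\) vanishes on this open set.

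The support of \(\widehat w\) is then contained in the union of the members \(\Gamma_1,\dots,\Gamma_m\) of \(\cP\) such that \(\Gamma_i\supseteq\Pi\) and \(V_{\Gamma_i}\ne\{0\}\). None of them is \(\R^n\). None of them is a hyperplane either, because an elliptic canceling operator on a line acts on the zero space. For every \(R\ge1\),
\[
 \prod_{i=1}^m(1-\theta_{\Gamma_i,1/R})\,\widehat w=0.
\]
Expanding the product expresses \(w\) as a finite sum of terms \(\pm\psi_R*w\). Here \(\psi_R=R^{-\nu}\psi(\cdot/R)\), and \(\psi\) is an even Schwartz function on a subspace of dimension \(\nu\ge2\), namely the orthogonal complement of an intersection of some of the \(\Gamma_i\). For \(\varphi\in C^\infty_c(\Pi^\perp)\) we have
\[
 \abs{\psi_R*\varphi(y)}\le CR^{-2}(1+\abs y/R)^{-2}.
\]
By \eqref{eqGrowthw}, \(\abs{\langle w,\varphi\rangle}\le CR^{-1/2}\). Letting \(R\to\infty\), we get \(w=0\), a contradiction.
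\end{proof}

\begin{proof}[Proof of the sufficiency in theorems~\ref{thmMain} and~\ref{thmPlanes}]
For theorem~\ref{thmPlanes}, we may assume that \(k=1\) by lemma~\ref{lemOrder}. The proper members of the family given by lemma~\ref{lemStratified} have dimension at most \(2\), so proposition~\ref{propSufficient} applies.

In theorem~\ref{thmMain}, the case \(n=2\) is theorem~\ref{thmBVS} and the case \(n=4\) is theorem~\ref{thmPlanes}. If \(n=3\), the ellipticity of the operators \(A_{\R\omega}(D)\) and \eqref{eqGenerator} give \(V_\Pi=\{0\}\) for every plane \(\Pi\), and theorem~\ref{thmPlanes} applies again.
\end{proof}

\section{Necessity of the Hardy inequality for the normal operators}

The order \(k\) is again arbitrary. In this section we prove assertion \eqref{itHardy} of theorem~\ref{thmNecessary}.

\begin{proposition}\label{propNormal}
Assume that \eqref{eqHardy} holds with the constant \(C\), and let \(\{0\}\ne\Pi\ne\R^n\). For every \(U\in C^\infty_c(\Pi^\perp;V_\Pi)\),
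\[
 \int_{\Pi^\perp}\frac{\abs{U(y)}}{\abs y}\dif y\le C\int_{\Pi^\perp}\abs{A_\Pi(D)U}.
\]
\end{proposition}

A single oscillation only produces maps with values in one direction \(p_{\omega,v}\). To reach their linear combinations we use the following case of \cite[theorem 1.1]{KK}, whose short proof we recall.

\begin{lemma}[Kirchheim and Kristensen]\label{lemKK}
Let \(\zeta_1,\dots,\zeta_m\) span a vector space \(Z\). Let \(G:Z\to\R\) be Lipschitz, positively homogeneous of degree one, and convex on every line parallel to one of the \(\zeta_i\). Then \(G(\zeta)+G(-\zeta)\ge0\) for every \(\zeta\in Z\).
\end{lemma}

\begin{proof}
The function \(t\mapsto G(\zeta+t\zeta_1)-tG(\zeta_1)\) is convex and bounded on \([0,\infty)\), hence nonincreasing. Its limit \(G_1(\zeta)\le G(\zeta)\) satisfies the same assumptions as \(G\), and \(G_1(\zeta+t\zeta_1)=G_1(\zeta)+tG(\zeta_1)\) for all \(t\in\R\). Repeating the construction with \(\zeta_2,\dots,\zeta_m\) preserves these identities and ends with a linear function below \(G\).
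\end{proof}

Set \(c_j(t)=\cos(t-j\pi/2)\). If \(A(\omega)v=0\), \(\phi\in C^\infty_c(\R^n)\) and \(u=\lambda^{1-k}c_{k-1}(\lambda\omega\cdot x+t)\phi v\), then, uniformly as \(\lambda\to\infty\),
\begin{equation}\label{eqWave}
 \bigl(D^{k-1}u,A(D)u\bigr)=\cos(\lambda\omega\cdot x+t)\bigl(\phi\,p_{\omega,v},A'(\omega;\nabla\phi)v\bigr)+O(1/\lambda).
\end{equation}

\begin{proof}[Proof of proposition~\ref{propNormal}]
Write \(x=y+z\in\Pi^\perp\oplus\Pi\). Let \(\varepsilon>0\) and \(Q=\{z\in\Pi:\abs z<\varepsilon\}\). On \(Y=L^1(\Pi^\perp;\cH_{k-1}\times E)\), define
\[
 F(U,f)=C\int_{\Pi^\perp}\abs f-\int_{\Pi^\perp}\frac{\abs{U(y)}}{\abs y+\varepsilon}\dif y.
\]
This functional is even, positively homogeneous and \(L\)-Lipschitz for some \(L\). The pairs \((D^{k-1}u,A(D)u)\) with \(u\in C^\infty_c(\Pi^\perp\times Q;V)\) form a linear subspace \(\mathcal S\) of \(L^1(Q;Y)\). By \eqref{eqHardy}, \(\int_QF(g)\ge0\) for \(g\in\mathcal S\). Hence
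\begin{equation}\label{eqAdmissible}
 \int_QF(g(z))\dif z\ge-L\dist(g,\mathcal S)\qquad\text{for every }g\in L^1(Q;Y).
\end{equation}

Call \(\zeta\in Y\) a wave of direction \(\omega\in\Pi\setminus\{0\}\) if, for every \(a\in C^\infty_c(Q)\),
\[
 \lim_{\lambda\to\infty}\dist\bigl(a(z)\cos(\lambda\omega\cdot z)\zeta,\mathcal S\bigr)=0.
\]
Let \(b\in C^\infty_c(\Pi^\perp)\). The choice \(u=\lambda^{-k}c_k(\lambda\omega\cdot z)a(z)b(y)v\) shows that \((0,bA(\omega)v)\) is a wave of direction \(\omega\) for every \(v\in V\).

If \((\omega,v)\) satisfies \eqref{eqGenerator}, then \((b\,p_{\omega,v},A'(\omega;\nabla b)v)\) is also a wave of direction \(\omega\). To see this, apply \eqref{eqWave} with \(\phi=ab\). The additional term \(bA'(\omega;\nabla a)v\) has the form \(\sum_i\partial_ia\,bA(\omega)v_i\), and it is removed by waves of the first kind.

Given \(U\in C^\infty_c(\Pi^\perp;V_\Pi)\), let \(f\) be the representative of \(A_\Pi(D)U\) with values in \(E_\Pi^\perp\). By definition~\ref{defNormal}, \((U,f)\) belongs to the span \(Z\) of finitely many waves. It suffices to prove that \(F\ge0\) on \(Z\) and to let \(\varepsilon\to0\).

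Let \(\mathcal G\) be the set of positively homogeneous \(L\)-Lipschitz functions \(G\le F\) on \(Z\) that satisfy \eqref{eqAdmissible}, in place of \(F\), for every \(g\in L^1(Q;Z)\). This set is nonempty and compact for the locally uniform convergence. Choose \(G\in\mathcal G\) with the least integral over the unit ball of \(Z\). For a wave \(\zeta_0\in Z\) of direction \(\omega\), set
\[
 G_t(\zeta)=\frac1{2\pi}\int_0^{2\pi}G(\zeta+t\cos s\;\zeta_0)\dif s,\qquad G_*=\inf_{t\in\R}G_t\le G.
\]
Apply the inequality for \(G\) to \(g+a\cos(\lambda\omega\cdot z)\zeta_0\) and let \(\lambda\to\infty\). This gives
\[
 \int_QG_{a(z)}(g(z))\dif z\ge-L\dist(g,\mathcal S)
\]
for \(a\in C^\infty_c(Q)\), and by density for \(a\in L^1(Q)\).

Taking \(g=0\) and \(a\) constant, we see that \(G_*(0)=0\). Hence \(G_*\) is finite, \(L\)-Lipschitz and positively homogeneous. Taking \(g\) and \(a\) simple, and using density again, we get \(G_*\in\mathcal G\). By minimality \(G_*=G\), that is, \(G\le G_t\) for every \(t\).

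This property passes to the mollifications of \(G\). A Taylor expansion at \(t=0\) shows that their second derivative in the direction \(\zeta_0\) is nonnegative. Thus \(G\) is convex in the direction of every wave, and lemma~\ref{lemKK} gives \(2F(\zeta)\ge G(\zeta)+G(-\zeta)\ge0\) on \(Z\).
\end{proof}

\section{Necessity of the ellipticity and cancellation conditions}

\subsection{Condition on the characteristic set}

\begin{proposition}\label{propFlat}
If \eqref{eqHardy} holds, then \(\Sigma\) is contained in a finite union of subspaces of dimension \(n-2\).
\end{proposition}

We shall use a planar approximation property in \(L^{1/2}\), which is a metric vector space for the distance \(\int\abs{f-g}^{1/2}\). It is a version for densities of the covering theorems of R.\thinspace O.\thinspace Davies and K.\thinspace J.\thinspace Falconer \cite{Davies,Falconer}. Our use of it along a curve is related to the nonlinear constructions of \cite{Mattila,CMT}. The explicit Besicovitch family in the proof is a variant of the one in \cite{Keich}.

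\begin{lemma}\label{lemRidge}
Let \(g:\R\to[0,\infty)\) be continuous and let \(M,\varepsilon>0\). There are finitely many \(s_i\in\R\) and continuous \(1\)-periodic functions \(a_i\ge0\) such that
\[
 \int_{-M}^M\int_0^1\Bigl\lvert g(m)-\sum_ia_i(q+s_im)\Bigr\rvert^{1/2}\dif q\dif m<\varepsilon.
\]
\end{lemma}

\begin{proof}
Let \(\mathcal R\) be the set of functions of \((q,m)\) that can be approximated in \(L^{1/2}\), on every strip \(\abs m\le M\), by finite sums \(\sum_ia_i(q+s_im)\) with \(0\le a_i\in C_c(\R)\). It is a closed convex cone, invariant under translations and dilations.

For \(N\ge1\) and \(1\le i\le N\), set \(t_i=-1+2i/N\) and \(\gamma_i(m)=1-t_im\). Define
\[
 \rho_N(q,m)=\sum_{\sigma\in\{0,1\}^N}\mathbf 1_{[0,2^{-N})}\Bigl(q-\sum_{i=1}^N\sigma_i2^{-i}\gamma_i(m)\Bigr).
\]
Then \(\rho_N\in\mathcal R\), \(\int\rho_N(q,m)\dif q=1\), and \(\rho_N\) vanishes for \(\abs q>2+\abs m\).

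If \(0\le m\le1/2\), the sequence \(\gamma_i(m)\) is nonincreasing and at least \(1/2\). The points \(\sum_i\sigma_i2^{-i}\gamma_i(m)\) are then \(2^{-N-1}\)-separated, so \(\rho_N(\cdot,m)\le2\).

If \(\abs m>1\), choose \(i\) with \(\abs{t_i-1/m}\le2/N\). Then \(\sum_{l\ge i}2^{-l}\abs{\gamma_l(m)}\le8\abs m2^{-i}/N\). Grouping the terms according to \(\sigma_1,\dots,\sigma_{i-1}\), we see that the support of \(\rho_N(\cdot,m)\) has measure at most \(4\abs m/N+2^{i-N}\). This tends to \(0\) for each such \(m\). Along a subsequence, therefore, \(\rho_N\to0\) almost everywhere on \(\{\abs m>1\}\).

By Koml\'os's theorem \cite{Komlos}, every bounded sequence in \(L^1\) has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function. We obtain convex combinations of the \(\rho_N\) that converge almost everywhere to an integrable function \(\rho\ge0\) supported in \([-3,3]\times[-1,1]\). On each strip these combinations are bounded in \(L^1\) and supported in a fixed compact set. They thus converge in \(L^{1/2}\), and \(\rho\in\mathcal R\). Dominated convergence on \(\{0\le m\le1/2\}\) shows that \(\rho\ne0\).

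Every nonnegative function in \(C_c(\R^2)\) is a limit in \(L^1\), with supports in a fixed compact set, of nonnegative combinations of translates and dilates of \(\rho\). Hence it belongs to \(\mathcal R\). Apply this to \(\psi(q)g(m)\), where \(0\le\psi\in C_c(\R)\) satisfies \(\sum_{l\in\mathbf Z}\psi(\cdot-l)=1\) and \(g\) has been cut off outside \([-M,M]\). Summing the integer translates in \(q\) and using the subadditivity of the square root gives the lemma.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propFlat}]
Let \(\mathcal C\) be the closure in \(L^{1/2}_{\mathrm{loc}}(\R^n)\) of the finite sums \(\rho(x)=\sum_ib_i(\omega_i\cdot x)^2\), where the \(\omega_i\in\Sigma\) are unit vectors and \(b_i\in C^\infty(\R)\). It is a closed convex cone, and it contains the nonnegative continuous functions of \(\omega\cdot x\) for every \(\omega\in\Sigma\). We first show that
\begin{equation}\label{eqDensity}
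 \int_{\R^n}\frac{\abs\phi\,\rho^{1/2}}{\abs x}\le C'\int_{\R^n}\abs{\nabla\phi}\,\rho^{1/2}
 \qquad\text{for }\rho\in\mathcal C\text{ and }\phi\in C^\infty_c(\R^n).
\end{equation}

By Fatou's lemma it suffices to consider a finite sum. Take unit vectors \(v_i\in\ker A(\omega_i)\) and apply \eqref{eqHardy} to
\[
 u=\lambda^{1-k}\phi\sum_ic_{k-1}(\lambda\omega_i\cdot x+t_i)\,b_i(\omega_i\cdot x)v_i,
\]
where the \(t_i\) are independent and uniform in \([0,2\pi]\). By Khintchine's inequality, the expectation of \(\abs{\sum_i\cos(t_i)y_i}\) is comparable to \((\sum_i\abs{y_i}^2)^{1/2}\), with absolute constants, for vectors \(y_i\) in a Euclidean space. Since \(A'(\omega_i;\omega_i)v_i=0\), taking expectations and letting \(\lambda\to\infty\) in \eqref{eqWave} gives \eqref{eqDensity}.

Decompose the semialgebraic set \(\Sigma\) into finitely many analytic manifolds diffeomorphic to Euclidean spaces. Let \(\Pi\) be the span of one of them and let \(d=\dim\Pi\). We have to prove that \(d\le n-2\). By polynomial interpolation, this manifold contains an analytic curve \(\omega(s)\) that spans \(\Pi\). The Wronskian of its components does not vanish identically. Hence \(\omega(s),\dots,\omega^{(d-1)}(s)\) is a basis of \(\Pi\) for all \(s\) in an open interval \(I\). Set
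\[
 J_j(s,x)=\bigl(\omega(s)\cdot x,\dots,\omega^{(j)}(s)\cdot x\bigr).
\]

We claim that, for \(j\le d-1\) and \(s\in I\), every nonnegative continuous function of \(J_j(s,\cdot)\) belongs to \(\mathcal C\). This holds for \(j=0\). Assume it for some \(j<d-1\), fix \(s\in I\), and consider the independent linear forms
\[
 q=\omega^{(j)}(s)\cdot x,\qquad m=\omega^{(j+1)}(s)\cdot x.
\]
By partitions of unity, it suffices to approximate \(G(J_j(s,x))g(m)\), with \(G,g\ge0\) continuous, on a ball \(B\). Choose \(M\) such that \(\abs m\le M\) on \(B\), and take \(s_i\) and \(a_i\) from lemma~\ref{lemRidge}. For small \(\delta>0\), the induction hypothesis shows that
\[
 \rho_\delta(x)=\sum_iG\bigl(J_j(s+\delta s_i,x)\bigr)\,a_i\Bigl(\frac{\omega^{(j)}(s+\delta s_i)\cdot x}\delta\Bigr)
\]
belongs to \(\mathcal C\). The \(a_i\) are bounded and uniformly continuous. Therefore, uniformly on \(B\) as \(\delta\to0\),
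\[
 \rho_\delta(x)=G\bigl(J_j(s,x)\bigr)\sum_ia_i(q/\delta+s_im)+o(1).
\]
By periodicity in \(q\),
\[
 \limsup_{\delta\to0}\int_B\bigl\lvert\rho_\delta-G(J_j)g(m)\bigr\rvert^{1/2}\le C''\varepsilon,
\]
with \(C''\) independent of \(\varepsilon\). This proves the claim.

The case \(j=d-1\) allows us to take \(\rho(x)=h(z)^2\) in \eqref{eqDensity}, where \(z\) is the projection of \(x\) on \(\Pi\) and \(0\le h\in C_c(\Pi)\). Fix \(\phi\) equal to \(1\) near the origin, and let \(h\) run through an approximate identity. The right-hand side stays bounded. The left-hand side tends to infinity if \(\dim\Pi^\perp\le1\). Hence \(d\le n-2\).
\end{proof}

\subsection{The cancellation condition}

Thanks to proposition~\ref{propFlat}, the characteristic set can be cut out by multipliers that are bounded on \(L^1\). This lets us adapt the argument of \cite[proposition 3.1]{BVS}.

\begin{proposition}\label{propCancel}
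If \eqref{eqHardy} holds, then \(A(D)\) is canceling.
\end{proposition}

\begin{proof}
Let \(\Gamma_1,\dots,\Gamma_m\) be proper subspaces that cover \(\Sigma\cup\{0\}\). Suppose that \(e\ne0\) belongs to \(A(\xi)[V]\) for every \(\xi\ne0\). For \(R\ge1\), define real Schwartz functions \(\rho_R\) and \(u_R\) by
\[
 \widehat\rho_R=\theta_{\{0\},R}\prod_{j=1}^m(1-\theta_{\Gamma_j,1/R}),\qquad
 \widehat u_R(\xi)=i^{-k}\widehat\rho_R(\xi)A(\xi)^\dagger e.
\]
Then \(A(D)u_R=\rho_Re\) is bounded in \(L^1\). The Fourier transform of \(D^{k-1}u_R\) is \(\widehat\rho_RH\), where \(H\) is homogeneous of degree \(-1\), and is smooth and nonzero outside \(\bigcup_j\Gamma_j\).

Choose a Schwartz function \(\varphi\) whose Fourier transform has compact support outside \(\bigcup_j\Gamma_j\) and is not orthogonal to \(H\). By Plancherel's formula and homogeneity, there are \(c,K>0\) such that
\[
 \Bigl\lvert\int_{\R^n}D^{k-1}u_R(x)\cdot\frac1t\,\overline{\varphi(x/t)}\dif x\Bigr\rvert=c
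 \qquad\text{for }K/R\le t\le R/K.
\]
Integrate with respect to \(\mathrm dt/t\). Since \(\int_0^\infty\abs{\varphi(x/t)}t^{-2}\dif t\le C'/\abs x\), we obtain
\[
 2c\log\frac RK\le C'\int_{\R^n}\frac{\abs{D^{k-1}u_R(x)}}{\abs x}\dif x.
\]
For large \(R\) this contradicts \eqref{eqHardy}, which extends to Schwartz functions by truncation.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmNecessary} and of the necessity in theorems~\ref{thmMain} and~\ref{thmPlanes}]
Assertions \eqref{itHardy} and \eqref{itFlat} are propositions~\ref{propNormal} and~\ref{propFlat}. If \(\Pi\) is a hyperplane, \eqref{itHardy} forces \(V_\Pi=\{0\}\), because \(1/\abs y\) is not locally integrable on a line. If \(\dim\Pi\le n-2\), assertion \eqref{itCancel} follows from propositions~\ref{propFlat} and~\ref{propCancel} applied to \(A_\Pi(D)\). The necessity in theorems~\ref{thmMain} and~\ref{thmPlanes} is contained in \eqref{itCancel}.
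\end{proof}

\section{Examples of nonelliptic operators}

\subsection{Operators on scalar functions}

\begin{proposition}\label{propScalar}
Let \(P_1,\dots,P_m\) be real homogeneous polynomials of degree \(k\) on \(\R^3\). The operator \((P_1(D),\dots,P_m(D))\) satisfies \eqref{eqHardy} if and only if the \(P_i\) span a space of dimension at least two and, at each common real zero \(\omega\ne0\), the gradients \(\nabla P_i(\omega)\) span \(\omega^\perp\).
\end{proposition}

\begin{proof}
At a common zero \(\omega\), we have \(E_{\R\omega}=\{0\}\) and \(A_{\R\omega}(\xi)=(\nabla P_i(\omega)\cdot\xi)_i\). This operator is elliptic exactly when the gradients span \(\omega^\perp\), and it is then canceling. In that case the \(P_i\) are not all proportional, and \(A(D)\) is canceling because \(A(\omega)=0\). If there is no common zero, \(A(D)\) is canceling exactly when the \(P_i\) are not all proportional. We conclude by theorem~\ref{thmMain}.
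\end{proof}

This gives \eqref{eqExample} for \(n=3\). For \(n\ge4\), take \(\Pi=\{\xi_1=\xi_2=0\}\). Then \(V_\Pi\) is the space of quadratic forms in \(x_3,\dots,x_n\), \(E_\Pi=\{0\}\), and \(A_\Pi(\xi)p=(\xi_1,\xi_2)\Delta p\). This symbol vanishes on harmonic forms, so \eqref{eqExample} fails by theorem~\ref{thmNecessary}.

\subsection{A counterexample in higher dimensions}

\begin{proof}[Proof of theorem~\ref{thmCounter}]
Let \(V=\R^2\), \(E=\R^n\) and
\[
 A(\xi)v=\bigl(\xi_1v_1+\xi_2v_2,\ \xi_2v_1+\xi_3v_2,\ \dots,\ \xi_{n-2}v_1+\xi_{n-1}v_2,\ \xi_nv_1,\ \xi_nv_2\bigr).
\]
Let \(e_1,\dots,e_n\) be the canonical basis. The ranges of \(A(e_1)\) and \(A(e_n)\) meet trivially, so \(A(D)\) is canceling. The set \(\Sigma\) consists of the nonzero multiples of \(e_{n-1}\) and of the vectors \((1,s,\dots,s^{n-2},0)\), \(s\in\R\). Any \(n-1\) of the latter are linearly independent, so \eqref{eqHardy} fails by proposition~\ref{propFlat}.

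To compute the normal operators, identify \(v\) with the binary linear form \(v_1X+v_2Y\). Identify \((\xi_1,\dots,\xi_{n-1})\) with the functional \(X^{n-1-i}Y^{i-1}\mapsto\xi_i\) on binary forms of degree \(n-2\). The first \(n-2\) components of \(A(\xi)v\) then represent the functional \(q\mapsto\xi(vq)\) on forms of degree \(n-3\). Thus \(A\) is equivariant under \(GL_2(\R)\), which acts transitively on the lines of \(\Sigma\). Linear changes of variables do not affect the validity of the Hardy inequality, so it suffices to consider \eqref{eqGenerator} with \(\omega=e_1\).

The kernel of \(A(e_1)\) is spanned by \(v=(0,1)\), its range is \(\R e_1\), and
\[
 A(\xi)v=(\xi_2,\xi_3,\dots,\xi_{n-1},0,\xi_n).
\]
Hence \eqref{eqGenerator} holds only for \(\Pi=\R e_1\) and \(\Pi=\R e_1+\R e_2\). These subspaces contain no other line of \(\Sigma\). In both cases \(V_\Pi=\R v\) and \(E_\Pi=\Pi\), and the normal operators are respectively
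\[
 (\partial_3,\dots,\partial_n)\ \text{ on }\R^{n-1}\qquad\text{and}\qquad(\partial_4,\dots,\partial_n)\ \text{ on }\R^{n-2}.
\]
As \(n\ge5\), both contain \(\partial_{n-1}\) and \(\partial_n\). They satisfy the Hardy inequality by the classical inequality in these two variables and Fubini's theorem.

By proposition~\ref{propCancel} they are canceling. Moreover \(V_\Pi=\{0\}\) when \(\dim\Pi=n-2\ge3\). The algebraic conditions of theorem~\ref{thmMain} are therefore fulfilled.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} M. F. Atiyah, R. Bott and L. G{\aa}rding, \emph{Lacunas for hyperbolic differential operators with constant coefficients I}, Acta Math. \textbf{124} (1970), 109--189.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{BM} P. Bousquet and P. Mironescu, \emph{An elementary proof of an inequality of Maz'ya involving \(L^1\) vector fields}, Contemp. Math. \textbf{540} (2011), 59--63.

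\bibitem{BVS} P. Bousquet and J. Van Schaftingen, \emph{Hardy--Sobolev inequalities for vector fields and canceling linear differential operators}, Indiana Univ. Math. J. \textbf{63} (2014), 1419--1445; arXiv:1305.4262.

\bibitem{CMT} A. Chang, A. McDonald and K. Taylor, \emph{Prescribed projections and efficient coverings by curves in the plane}, arXiv:2310.08776.

\bibitem{Davies} R. O. Davies, \emph{On accessibility of plane sets and differentiation of functions of two real variables}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 215--232.

\bibitem{Decell} H. P. Decell, Jr., \emph{An application of the Cayley--Hamilton theorem to generalized matrix inversion}, SIAM Rev. \textbf{7} (1965), 526--528.

\bibitem{DP} P. De N\'apoli and T. Picon, \emph{Stein--Weiss inequality in \(L^1\) norm for vector fields}, arXiv:2012.00067.

\bibitem{Falconer} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) \textbf{53} (1986), 48--64.

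\bibitem{Fefferman} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. (2) \textbf{94} (1971), 330--336.

\bibitem{GRVS} F. Gmeineder, B. Rai\c{t}\u{a} and J. Van Schaftingen, \emph{On limiting trace inequalities for vectorial differential operators}, arXiv:1903.08633.

\bibitem{HP} J. Hounie and T. Picon, \emph{Fractional Hardy--Sobolev inequalities for canceling elliptic differential operators}, arXiv:1809.08485.

\bibitem{Keich} U. Keich, \emph{On \(L^p\) bounds for Kakeya's maximal function and the Minkowski dimension in \(\R^2\)}, Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem{KK} B. Kirchheim and J. Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 527--558.

\bibitem{Komlos} J. Koml\'os, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.

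\bibitem{Mattila} P. Mattila, \emph{Smooth maps, null-sets for integralgeometric measure and analytic capacity}, Ann. of Math. (2) \textbf{123} (1986), 303--309.

\bibitem{Mazya} V. Maz'ya, \emph{Estimates for differential operators of vector analysis involving \(L^1\)-norm}, J. Eur. Math. Soc. \textbf{12} (2010), 221--240.

\bibitem{Ornstein} D. Ornstein, \emph{A non-inequality for differential operators in the \(L_1\) norm}, Arch. Rational Mech. Anal. \textbf{11} (1962), 40--49.

\bibitem{Raita} B. Rai\c{t}\u{a}, \emph{\(L^1\)-estimates for constant rank operators}, arXiv:1811.10057.

\bibitem{Stolyarov} D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for \(p=1\)}, Sb. Math. \textbf{213} (2022), 844--889.

\bibitem{StolyarovAniso} D. Stolyarov, \emph{Anisotropic Bourgain--Brezis inequalities}, arXiv:2608.21135.

\bibitem{VS} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. \textbf{15} (2013), 877--921.

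\bibitem{VSY} J. Van Schaftingen and P.-L. Yung, \emph{Limiting Sobolev and Hardy inequalities on stratified homogeneous groups}, Ann. Fenn. Math. \textbf{47} (2022), 1065--1098.

\bibitem{Zhang} W. Q. Zhang, \emph{Stein--Weiss, and power weight Korn type Hardy--Sobolev inequalities in \(L^1\) norm}, arXiv:2412.09987.

\end{thebibliography}

\end{document}
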